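# Eigenvalues and eigenstates of the truncated Bogoliubov Hamiltonian at extensive excitation energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogoliubov's truncation gives a number-conserving Hamiltonian $H_c$ in which all momentum pairs draw on one condensate. Ferrari diagonalized it one pair at a time. For the coupled pairs, the thermodynamics is known up to errors $o(V)$ in the volume $V$. We reduce the error to $o(1)$, both for the canonical free energy and for the individual eigenvalues $\lambda_j$ with $\ln j$ proportional to $V$. We also find the number of levels in an energy window of any fixed width, up to a factor $1+o(1)$, and the momentum distribution of almost every eigenstate in the window. The results hold for interactions with non-negative Fourier transform, in every dimension and at every density and coupling strength. They cover the whole condensed phase, which is shown to end at a single first-order transition.

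## 1. Introduction

Consider $N$ bosons in a periodic cube of volume $V$ in $d\ge1$ dimensions, with kinetic energy $\mathcal T(k)=k^2$. Bogoliubov's truncation [1], carried out at fixed $N$, gives

$$
H_c=E_{in}+\sum_{k\ne0}\Big[\mathcal T(k)+\frac{v(k)}V\widetilde N_{in}\Big]b_k^\dagger b_k+\frac1{2V}\sum_{k\ne0}v(k)\big[b_k^\dagger b_{-k}^\dagger b_0^2+\text{h.c.}\big].\tag{1}
$$

Here $\widetilde N_{in}=b_0^\dagger b_0$, $E_{in}$ is a constant, and $v$ is the Fourier transform of the pair potential. We assume that $v$ is continuous, even and not identically zero, with

$$
0\le v(k)\le C(1+|k|)^{-p}\qquad\text{for some }p>d/2 .
$$

In the thermodynamic limit (TL), $V\to\infty$ and $N/V\to\rho>0$ at fixed $v$. We write $\lambda_1\le\lambda_2\le\dots$ for the eigenvalues of $H=H_c-E_{in}$, repeated according to multiplicity.

Ferrari [2,3] split (1) into one-momentum Hamiltonians and diagonalized each of them in the TL, with the other excited modes empty. His eigenstates $|S,k,\eta\rangle$ carry $S$ pair quanta and a population asymmetry $\eta$. Adding the pairs gives the levels

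$$
\sum_{\{k,-k\}}\big[\epsilon(k)(2S_k+|\eta_k|+1)-\mathcal T-\rho v\big],\qquad \epsilon=\sqrt{\mathcal T(\mathcal T+2\rho v)} .\tag{2}
$$

As Ettouhami stressed [4], the one-momentum Hamiltonians are not independent, since they share the mode $k=0$. Each pair removes few particles from it, but together they remove a finite fraction.

Up to a constant, (1) is the superstable model of Angelescu, Verbeure and Zagrebnov [5]. Adams and Bru [6] obtained its thermodynamics from a min–max principle, and Bru and Zagrebnov [7] studied its large deviations. These results determine extensive quantities up to $o(V)$. For the untruncated gas, precise spectral and thermal asymptotics are known in mean-field limits, where the coupling vanishes as the density grows [8–10].

Our aim is the spectrum of (1) at fixed density and coupling, at the energies that are populated at positive temperature. The main result is

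$$
\boxed{\;\lambda_j=Ve_V(\beta_j)+\frac1{\beta_j}\ln\frac{\beta_j\,\sigma(\beta_j)\sqrt{2\pi V}}{D(\beta_j)}+o(1),\qquad Vs_V(\beta_j)=\ln j .\;}\tag{3}
$$

It holds uniformly for $V^{-1}\ln j$ in compact subsets of $(0,s_c)$, where $s_c$ is the entropy density at which the condensed phase ends. The explicit functions $e_V,s_V,\sigma,D$ are defined in Section 2. Section 3 proves (3) and the related results on level counting and eigenstates. Section 4 compares them with earlier work. The technical estimates are proved in the Appendices.

Throughout, $\int$ without a measure stands for $(2\pi)^{-d}\int d^dk$, and $X\circ Y=\frac12(XY+YX)$. Positive constants $C,c$ do not depend on $V$, which is taken large.

## 2. Thermal states of the self-consistent bilinear Hamiltonian

As in [11], we identify the $N$-boson space with the subspace $\mathcal N\le N$ of the Fock space of the excited modes, with operators $a_k$ and $\mathcal N=\sum a_k^\dagger a_k$. Momentum sums run over $k\neq0$. Put

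$$
A=\sum v\,a_ka_{-k},\qquad W=\sum v\,a_k^\dagger a_k+\frac{A+A^\dagger}2,\qquad K=\sum\mathcal T a_k^\dagger a_k+\frac{A+A^\dagger}{4V}.
$$

Since $|\langle\varphi,A\psi\rangle|^2\le\sum v^2\|a_k^\dagger\varphi\|^2\sum\|a_k\psi\|^2$ and $\sum v^2\le CV$, we have

$$
\|X(\mathcal N+V)^{-1}\|\le C\qquad(X=A,\ A^\dagger,\ W).\tag{4}
$$

After compression to $\mathcal N\le N$, the following identity is exact:

$$
H=K+\frac{N-\mathcal N}V\circ W+R,\qquad R=\frac1{2V}\big[A^\dagger r(N-\mathcal N)+\text{h.c.}\big].\tag{5}
$$

Here $r(m)=\sqrt{m(m-1)}-m+\frac12=O(1/m)$ for $m\ge2$, and $r=0$ otherwise. Thus $\|R\|\le C$, and $R=O(1/V)$ where $\widetilde N_{in}\ge cV$.

The bilinear Hamiltonian $Q(x,\mu)=K+xW+\mu\mathcal N$ is diagonalized by Bogoliubov operators $B_k$, with energies

$$
E_k=\sqrt{\Big(\mathcal T+\mu-\frac v{2V}\Big)\Big(\mathcal T+\mu+2xv+\frac v{2V}\Big)} .
$$

The parameter $x$ will be the condensate density. Define

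$$
\Phi_V=\frac1V\sum\Big[\frac{E_k-\mathcal T-\mu-xv}2+\frac1\beta\ln(1-e^{-\beta E_k})\Big]-\mu\Big(\frac NV-x\Big).\tag{6}
$$

For $\mu>0$ this converges locally uniformly, with all derivatives, to $\Phi=\Psi(x,\mu)-\mu(\rho-x)$. Here $\Psi$ is the corresponding integral, with $E=\sqrt{(\mathcal T+\mu)(\mathcal T+\mu+2xv)}$.

Set $n=(e^{\beta E}-1)^{-1}$ and $z=(\mathcal T+\mu)/E$. The stationarity conditions for $\Phi$ are

$$
\mu=\frac12\int v\,[1-z(1+2n)],\qquad \rho-x=\frac12\int\Big[\frac{\mathcal T+\mu+xv}E(1+2n)-1\Big].\tag{7}
$$

With $\nabla=(\partial_x,\partial_\mu)^T$ and $\mathbf p=(vz,-xv/E)^T$, introduce the $2\times2$ matrices

$$
\chi(\omega)=\int\Big[\delta_{\omega,0}\,\beta n(1+n)\nabla E\,\nabla E^T+\frac{2E(1+2n)}{\omega^2+4E^2}\,\mathbf p\mathbf p^T\Big],\qquad\omega\in\frac{2\pi}\beta\mathbb Z .\tag{8}
$$

The Hessian of $E$ is $-\mathbf p\mathbf p^T/E$, so that of $\Psi$ is $-\chi(0)$.

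The relevant solution of (7) is selected, as in [6], by minimizing $\mathcal F(x)=\sup_{\mu\ge0}\Phi(x,\mu)$ over $[0,\rho]$. Appendix A proves that there is a $\beta_c\in(0,\infty)$ with the following properties.

- For $\beta<\beta_c$, the only minimizer is $x=0$.
- For $\beta>\beta_c$, the minimizer is unique. It lies in $(0,\rho)$, solves (7) with $\mu>0$, and stays away from $0$ as $\beta\downarrow\beta_c$.
- For $\beta>\beta_c$ and every $\omega$, the minimizer satisfies

$$
\chi_{12}(\omega)+\sqrt{\chi_{11}(\omega)\chi_{22}(\omega)}<1 .\tag{9}
$$

Let $\beta>\beta_c$. By (9), the Hessian of $\Phi$ is invertible. The implicit function theorem gives a locally unique stationary point $(x_V,\mu_V)\to(x,\mu)$ of $\Phi_V$. We define

$$
f_V(\beta)=\Phi_V(x_V,\mu_V),\qquad e_V=\frac{d(\beta f_V)}{d\beta},\qquad s_V=\beta(e_V-f_V),
$$

and denote their limits by $f,e,s$. Finally,

$$
\sigma^2=-\frac{de}{d\beta},\qquad D=\prod_\omega\Big[(1-\chi_{12}(\omega))^2-\chi_{11}(\omega)\chi_{22}(\omega)\Big]^{-1/2}.\tag{10}
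$$

The product converges because $\sum_\omega\operatorname{tr}\chi(\omega)<\infty$. We shall see that $\sigma^2>0$. Hence $ds/d\beta=-\beta\sigma^2<0$, and $s$ decreases from $s_c=\lim_{\beta\downarrow\beta_c}s$. It tends to $0$ as $\beta\to\infty$, since $E\ge\mathcal T$.

## 3. Exact eigenvalues and eigenstates of $H_c$ at extensive energy

In this section $\beta$ may depend on $V$, provided it has a limit in $(\beta_c,\infty)$. The results are therefore locally uniform in $\beta$. Put

$$
H_*=Q(x_V,\mu_V)-\mu_V(N-Vx_V),\qquad Z_*=\operatorname{Tr}e^{-\beta H_*}=e^{-\beta Vf_V},
$$

$$
\zeta=\frac{W+V\mu_V}{\sqrt V},\qquad \xi=\frac{\mathcal N-N+Vx_V}{\sqrt V}.
$$

By stationarity, $\zeta$ and $\xi$ have mean zero in $\Gamma_*=e^{-\beta H_*}/Z_*$, and $H_*$ has mean $Ve_V$. Equation (5) becomes

$$
H=H_*-\xi\circ\zeta+R\qquad\text{on }\mathcal N\le N.\tag{11}
$$

### Replacement by a bounded interaction

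On the whole Fock space define

$$
H'=H_*+U,\qquad U=-F(\xi)\circ\zeta,\qquad F(\xi)=\xi\,\Big[\frac{\sin(\kappa\xi/\sqrt V)}{\kappa\xi/\sqrt V}\Big]^2 .
$$

By (4), $U$ is bounded for each $V$. Let $M$ be either $H$ or $H_*+gU$ with $-\varepsilon\le g\le1+\varepsilon$. Let $M_l$ be its compression to the window $|\xi-l|\le1$, $l\in\mathbb Z$. Appendix C shows that, for suitable fixed $\varepsilon,\kappa>0$,

$$
\operatorname{Tr}e^{-\beta M_l}\le CZ_*\exp\big[-c\min(l^2,|l|\sqrt V)\big].\tag{12}
$$

We combine the windows by localization in $\mathcal N$, as in [11]. Take real functions with $\sum_i\varphi_i(\mathcal N)^2=1$. The operator $M-\sum\varphi_iM\varphi_i$ consists of the blocks of $M$ joining $\mathcal N=m$ and $\mathcal N=m+2$, multiplied by $\frac12\sum_i[\varphi_i(m+2)-\varphi_i(m)]^2$. These blocks of $M$ have norm at most $C(m+V)$.

The map $\psi\mapsto(\varphi_i\psi)_i$ is an isometry. By min–max, the counting function and partition function of $M$ are at most the sums of those of the localized operators, each lowered by the localization error.

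For a smooth partition $\varphi(\xi-l)$, the error in window $l$ is at most $C(1+|l|/\sqrt V)$. Summing (12) gives

$$
\operatorname{Tr}e^{-\beta(H_*+gU)}\le CZ_*,\qquad \operatorname{Tr}e^{-\beta H+c\xi^2}\le CZ_* .\tag{13}
$$

The second bound uses $|\xi|\le C\sqrt V$ on $\mathcal N\le N$. Likewise, the compression of $M$ to $|\xi|\ge V^{1/10}$ has partition function at most $CZ_*e^{-cV^{1/5}}$.

Next use two functions, supported in $|\xi|\le2V^{1/10}$ and in $|\xi|\ge V^{1/10}$. The localization error is $O(V^{-1/5})$ in norm. In the first region the compressions of $H$ and $H'$ also differ by $O(V^{-1/5})$, because $|F(\xi)-\xi|\le C|\xi|^3/V$ and $\zeta=O(\sqrt V)$ there.

Let $\Omega_M(\lambda)$ be the number of eigenvalues of $M$ not exceeding $\lambda$. Compression can only raise eigenvalues, so

$$
\begin{aligned}
\Omega_H(\lambda)&\le\Omega_{H'}(\lambda+CV^{-1/5})+Ce^{\beta\lambda}Z_*e^{-cV^{1/5}},\\
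\operatorname{Tr}e^{-\beta H}&\le e^{CV^{-1/5}}\operatorname{Tr}e^{-\beta H'}+CZ_*e^{-cV^{1/5}}.
\end{aligned}\tag{14}
$$

The same inequalities hold with $H$ and $H'$ exchanged.

### The partition function at complex temperature

Fix any $t_0>0$; constants may now depend on it. For real $|\theta|\le t_0\sqrt V$ put $\gamma=\beta+i\theta/\sqrt V$ and

$$
G_V(w,\theta)=\frac{e^{i\theta\sqrt Ve_V}}{Z_*}\operatorname{Tr}e^{-\gamma H_*-wU}=\sum_{m\ge0}G_{V,m}(\theta)\,w^m .
$$

This function is entire in $w$. The Trotter formula and Hölder's inequality give $|\operatorname{Tr}e^{-X-iY}|\le\operatorname{Tr}e^{-X}$ for the self-adjoint operators involved. By (13),

$$
|G_V(w,\theta)|\le C\qquad\text{for }-\varepsilon\beta\le\operatorname{Re}w\le(1+\varepsilon)\beta .\tag{15}
$$

Appendix B establishes two facts about the Taylor coefficients. First,

$$
|G_{V,m}(\theta)|\le C^{m+1}m!\,e^{-c\theta^2}\qquad(m\le c\sqrt V).\tag{16}
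$$

Second, for fixed $\theta$ they converge to the Taylor coefficients of a function that is analytic near $[0,\beta]$ and equals $De^{-\sigma^2\theta^2/2}$ at $w=\beta$. By (15) and Vitali's theorem,

$$
G_V(\gamma,\theta)\longrightarrow De^{-\sigma^2\theta^2/2}.\tag{17}
$$

Taking $\theta=0$ and using (14), we obtain

$$
\boxed{\;\operatorname{Tr}e^{-\beta H}=D\,e^{-\beta Vf_V}\,[1+o(1)].\;}\tag{18}
$$

To count levels we also need decay in $\theta$. Let $\varpi$ map the unit disc conformally onto the open strip in (15), with $\varpi(0)=0$. Then $\gamma=\varpi(y)$ for some $|y|\le y_0<1$, where $y_0$ depends on $t_0$.

By (15), every Taylor coefficient of $G_V(\varpi(y),\theta)$ is bounded by $C$. By Cauchy's estimate for the powers of $\varpi$, the $m$-th one is also bounded by $C^{m+1}\max_{i\le m}|G_{V,i}|$. Splitting the series at order $m\le c\sqrt V$ gives

$$
|G_V(\gamma,\theta)|\le C^{m+1}m!\,e^{-c\theta^2}+Cy_0^m .
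$$

Choose $m=\lfloor c'|\theta|\rfloor$ with $c'$ small. Then

$$
|G_V(\gamma,\theta)|\le Ce^{-c|\theta|}\qquad(|\theta|\le t_0\sqrt V).\tag{19}
$$

Together with (17), this also proves $\sigma^2>0$.

### Counting the levels

We use the smoothing argument of local limit theorems [12]. With $\lambda'_j$ the eigenvalues of $H'$, consider the positive measure

$$
\nu_V=\frac{\sqrt V}{Z_*}\sum_je^{-\beta\lambda_j'}\,\delta_{\lambda'_j-Ve_V}.
$$

Let $h(y)=\frac1{2\pi}\int\hat h(t)e^{-ity}dt$ be integrable, with $\hat h$ compactly supported. By (17), (19) and dominated convergence,

$$
\int h\,d\nu_V=\frac1{2\pi}\int\hat h\Big(\frac\theta{\sqrt V}\Big)G_V(\gamma,\theta)\,d\theta\longrightarrow\frac D{\sigma\sqrt{2\pi}}\int h(y)\,dy .
$$

Apply this to $h_0(y)e^{iuy}$ for each real $u$, where

$$
h_0(y)=\frac{\sin^2y}{y^2}+\frac{\cos^2y}{(y-\pi/2)^2}\ge\frac c{1+y^2}.
$$

By Lévy's continuity theorem, the finite measures $h_0\nu_V$ converge weakly to $Dh_0\,dy/(\sigma\sqrt{2\pi})$. For fixed real $\alpha$, the function $e^{\beta y}\mathbf 1(y\le\alpha)/h_0(y)$ is bounded and has a single discontinuity. Integrating it gives the asymptotics of $\Omega_{H'}$. By (14) and monotonicity in $\alpha$,

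$$
\boxed{\;\Omega_H(Ve_V+\alpha)=\frac{D\,e^{\beta\alpha}}{\beta\sigma\sqrt{2\pi V}}\;e^{Vs_V}\,[1+o(1)].\;}\tag{20}
$$

Subtraction gives the number of levels in any window of fixed width.

Now let $V^{-1}\ln j$ converge to a point of $(0,s_c)$, and let $\beta_j$ be the locally unique solution in (3). Define $\beta'$ by

$$
Vs_V(\beta')=\ln j+\ln\frac{\beta_j\sigma(\beta_j)\sqrt{2\pi V}}{D(\beta_j)} .
$$

Then $\beta'-\beta_j=O(V^{-1}\ln V)$. By (20), $\Omega_H(Ve_V(\beta')+\alpha)$ is eventually larger than $j$ for each $\alpha>0$, and smaller than $j$ for each $\alpha<0$. Hence $\lambda_j=Ve_V(\beta')+o(1)$. Since $de_V/ds_V=1/\beta$, this proves (3).

### The eigenstates

For a density matrix $\Gamma$, put

$$
I_M(\Gamma)=\beta\langle M\rangle_\Gamma+\operatorname{Tr}\Gamma\ln\Gamma+\ln Z_* .
$$

Then $I_*=I_{H_*}$ is the relative entropy with respect to $\Gamma_*$. By a *fluctuation operator* we mean $Y=V^{-1/2}(O-\langle O\rangle_{\Gamma_*})$, where

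$$
O=\sum\big[h_ka_k^\dagger a_k+h'_k(a_k^\dagger a_{-k}^\dagger+a_ka_{-k})\big]
$$

has real even coefficients with $|h_k|\le C$ and $|h'_k|\le Cv(k)$. Both $\xi$ and $\zeta$ are of this kind. Appendix B shows that

$$
\langle Y^2\rangle_\Gamma\le C(1+I_*)\qquad\text{if }\Gamma\text{ is supported in }\mathcal N\le CV.\tag{21}
$$

For an $N$-boson state, (13) and the Gibbs variational principle give $c\langle\xi^2\rangle\le I_H+C$. By (11) and (21),

$$
I_*\le I_H+C+C\sqrt{(I_H+C)(1+I_*)} .
$$

Therefore

$$
I_*+\langle Y^2\rangle_\Gamma\le C(I_H+C).\tag{22}
$$

Suppose that $m$ orthonormal eigenvectors of $H$ have energy at most $Ve_V+\alpha$ and satisfy $\|Y\psi\|^2\ge y$. Their uniform mixture has $I_H\le Vs_V+\beta\alpha-\ln m$. Thus $m\le Ce^{Vs_V-cy}$.

Take for $y$ a large multiple of $\ln V$ and compare with (20). Fix a bounded real even function $h$, a width $\alpha>0$ and any orthonormal eigenbasis. Then all but a fraction $O(1/V)$ of the basis vectors with energy in $(Ve_V,Ve_V+\alpha]$ satisfy

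$$
\boxed{\;\Big\|\frac1V\sum h(k)\,(b_k^\dagger b_k-\bar n_k)\,\psi\Big\|\le C\sqrt{\frac{\ln V}V},\qquad \bar n_k=\frac{\mathcal T+\mu_V+x_Vv}{2E_k}\coth\frac{\beta E_k}2-\frac12 .\;}\tag{23}
$$

For $h=1$, this says that these eigenstates have condensate density $x$.

## 4. Comparisons and discussion

The levels (2) are those of $\sum\mathcal Ta_k^\dagger a_k+\rho W$. The state $\Gamma_*$ has entropy $Vs_V$, and it gives this operator the mean value $V[e-\mu(\rho-x)]+o(V)$. For an ideal gas of quasiparticles, equivalence of ensembles identifies the least energy at entropy $\ln j$ with the $j$-th level, up to $o(V)$. Hence the $j$-th level in (2) lies below the true one by at least

$$
V\mu(\rho-x)-o(V).
$$

Independent diagonalization of the pairs therefore makes an extensive error at every non-zero coupling.

The labels $S,\eta$ of [2,3] keep a statistical meaning. By (20) and (22), the uniform mixture of an energy window has $I_*\le C\ln V$. Since $\Gamma_*$ is a product over the pairs $\{k,-k\}$, the relative entropies of the pair states add up to at most $C\ln V$. By Pinsker's inequality, all but $O(\delta^{-2}\ln V)$ pairs are within $\delta$, in trace norm, of their state in $\Gamma_*$. That state mixes the pair eigenvectors of $Q(x_V,\mu_V)$ with weights proportional to $e^{-\beta E_k(2S+|\eta|)}$. Unlike $\epsilon(k)$, the energies $E\ge\mu>0$ depend on temperature and do not vanish as $k\to0$.

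In [2] the textbook formula for the thermal depletion was recovered only at long wavelengths. Equation (23) has the textbook form at all wavelengths, once $(\rho,0)$ is replaced by the solution $(x,\mu)$ of (7). The same distribution holds in the canonical state, where (18) gives $I_H\le C$.

The leading term of (18), and the occurrence of a discontinuous condensation, are due to Adams and Bru [6]. A first-order transition also occurs in the related Bogoliubov functional [13]. The factor $D$ has the form familiar from Gaussian approximations to functional integrals [14], and (20) has the form of the Bahadur–Rao estimate for independent variables [15]. What is new here is that these forms are proved for the interacting operator (1), throughout its condensed phase, with the consequences (3) and (23).

The value of $\beta_c$ reflects the truncation. Appendix A shows that $\beta_c\to\infty$ when the coupling tends to zero at fixed density. In three dimensions, the temperature at which $H_c$ loses its $k=0$ condensate therefore does not approach the critical temperature of the ideal gas.

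## 5. Conclusions

Equations (3), (18), (20) and (23) give the eigenvalues, partition function, level density and typical eigenstates of $H_c$ in the condensed phase, with all momenta coupled. No small parameter is needed besides $1/V$.

The results require $v\ge0$. They do not cover sub-extensive excitation energies or entropy densities $s\ge s_c$. We have not obtained a rate for the $o(1)$ in (3), and the formula does not resolve the exponentially small level spacing.

## Appendix A. The variational problem

The function $\Psi$ is continuous, negative and concave for $x,\mu\ge0$. It is strictly concave in $\mu$ and tends to $0$ as $\mu\to\infty$. For $x<\rho$, the supremum defining $\mathcal F$ is thus attained at a unique $\mu(x)$, which is continuous in $x$ and $\beta$. Moreover $\mathcal F$ is lower semicontinuous and $\mathcal F(\rho)=0>\mathcal F(0)$, so minimizers exist and lie in $[0,\rho)$.

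Let $x>0$ be a minimizer, and put $\mu=\mu(x)$, $\mu_0=\mu(0)$. Since $vzn\le1/(2\beta x)$, the derivative $\partial_x\Psi$ is continuous down to $\mu=0$. The envelope theorem gives $\partial_x\Psi=-\mu$. Also $\partial_\mu\Psi\le\rho-x$, with equality if $\mu>0$. Concavity yields

$$
\Psi(0,\mu_0)\le\Psi(x,\mu)+x\mu+(\mu_0-\mu)(\rho-x),
$$

that is,

$$
x(\mu-\mu_0)\ge\mathcal F(0)-\mathcal F(x)\ge0 .\tag{A.1}
$$

**A single transition.** The derivative $\beta^2\partial_\beta\mathcal F(x)$ is the entropy density $\int[(1+n)\ln(1+n)-n\ln n]$, whose integrand decreases with $E$. By (A.1), $E\ge\mathcal T+\mu_0$, strictly where $v>0$. Thus $\partial_\beta[\mathcal F(0)-\mathcal F(x)]>0$ at any positive minimizer.

The continuous function $\mathcal F(0)-\min\mathcal F$ therefore increases immediately to the right of every $\beta$ that admits a positive minimizer. It is then positive at all larger $\beta$. Let $\beta_c$ be the infimum of such $\beta$.

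For fixed $0<x<\rho$, $\mathcal F(x)$ is at most its zero-temperature value, which is negative. On the other hand, $\mathcal F(0)\to0$ as $\beta\to\infty$. Hence $\beta_c<\infty$.

At a positive minimizer, the first equation in (7) and $1-z\le\min(1,xv/\mathcal T)$ give

$$
\mu+\int vzn\le\Lambda(x):=\frac12\int v\min(1,xv/\mathcal T).\tag{A.2}
$$

Consequently $E\le\mathcal T+\Lambda(\rho)+\rho v$, while $z\ge(1+2\rho v/\mathcal T)^{-1/2}$. These bounds give a lower bound on $\int vzn$ that is positive on bounded sets of $\beta$ and diverges as $\beta\to0$. So $\beta_c>0$. Since $\Lambda(x)\to0$ as $x\to0$, the minimizer stays away from zero as $\beta\downarrow\beta_c$.

If $v$ is replaced by $gv$ and $g\to0$ at fixed $\beta$, the left side of (A.2) is at least $cg$ and the right side is $o(g)$. Hence $\beta_c\to\infty$.

**Uniqueness and stability.** Let $\beta>\beta_c$, so that $\mu>\mu_0$ by (A.1). For $t\ge0$ put

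$$
P(t)=\Phi\big(tx,\ \mu_0+t(\mu-\mu_0)\big).
$$

Then $P(0)>P(1)$ and $P'(1)=0$. Along this line,

$$
E'>0,\qquad E''=-\frac{x^2v^2(\mathcal T+\mu_0)^2}{E^3}\le0,\qquad E'''\ge0 .
$$

The function $L(E)=\beta^{-1}\ln[2\sinh(\beta E/2)]$ has $L'>0$, $L''<0$ and $L'''>0$. Therefore

$$
P'''=\int\big[L'''E'^3+3L''E'E''+L'E'''\big]>0\qquad(t>0).
$$

So $P'$ is strictly convex, vanishes at $1$, and is negative somewhere in $(0,1)$. It follows that $P''(1)>0$ and that $P'>0$ for $t>1$. On $(0,1)$, $P'$ changes sign at most once, from plus to minus. Thus $t=1$ is the strict global minimum of $P$. Since $\mathcal F(tx)\ge P(t)$, the minimizer of $\mathcal F$ is unique.

Write $\chi[t_1,t_2]$ for the quadratic form of $\chi$. With $\tau=(\mu-\mu_0)/x$, the inequality $P''(1)>0$ reads $\chi(0)[1,\tau]<2\tau$. Since $0\le\chi(\omega)\le\chi(0)$ and $\chi_{11}+\tau^2\chi_{22}\ge2\tau\sqrt{\chi_{11}\chi_{22}}$, this proves (9).

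## Appendix B. Correlations of the bilinear Hamiltonian

**Cumulants.** Fluctuation operators keep their form when written in terms of the $B_k$. Consider their time-ordered correlations in the normalized weight $e^{-\gamma H_*}$, at imaginary times $u\gamma$ with $0\le u\le1$. Wick's theorem applies. A line that covers a fraction $u$ of the thermal circle contributes $e^{-u\gamma E_k}/(1-e^{-\gamma E_k})$, of modulus at most $Ce^{-u\beta E_k}$.

A cumulant $\mathcal C_r$ of order $r\ge2$ is a sum of at most $C^rr!$ loops, each with one free momentum. A loop containing pair vertices has at least two of them, which gives a factor $v(k)^2$. Any other loop winds around the circle, which gives a factor $e^{-\beta E_k}$. Both factors have momentum sums $O(V)$.

The first cumulant vanishes at $\gamma=\beta$, and its $\gamma$-derivative is $O(\sqrt V)$. Thus

$$
|\mathcal C_1|\le C|\theta|,\qquad|\mathcal C_r|\le C^rr!\,V^{1-r/2}\quad(r\ge2).\tag{B.1}
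$$

A correlation of $q$ fluctuation operators is bounded by $q!$ times the coefficient of $y^q$ in $\exp\big(C|\theta|y+\sum_{r\ge2}C^rV^{1-r/2}y^r\big)$. Setting $y=1$,

$$
|\langle Y_1\cdots Y_q\rangle|\le Cq!\,e^{C|\theta|}.\tag{B.2}
$$

**Proof of (21).** The bound (4) extends to $O$. It shows that finite-particle vectors are analytic for $Y$, so $Y$ is essentially self-adjoint on them. On states supported in $\mathcal N\le CV$ it also gives $\|Y^2\psi\|\le C_1\sqrt V\|Y\psi\|$. With $\Pi=\mathbf 1(|Y|\le2C_1\sqrt V)$,

$$
\langle Y^2(1-\Pi)\rangle_\Gamma\le\frac{\langle Y^4\rangle_\Gamma}{4C_1^2V}\le\frac14\langle Y^2\rangle_\Gamma .
$$

At $\theta=0$, (B.1) gives $\langle e^{yY}\rangle_{\Gamma_*}\le e^{Cy^2}$ for $|y|\le c\sqrt V$. Hence, in $\Gamma_*$, the probability of $|Y|\ge y$ is at most $2e^{-cy^2}$ for $0\le y\le2C_1\sqrt V$. It follows that $\langle e^{c'Y^2\Pi}\rangle_{\Gamma_*}\le C$ for small $c'$. The Gibbs principle and the Golden–Thompson inequality give $c'\langle Y^2\Pi\rangle_\Gamma\le I_*+\ln C$, which proves (21).

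**Proof of (16).** With $t=\theta/\sqrt V$,

$$
\frac{|\operatorname{Tr}e^{-\gamma H_*}|}{Z_*}=\prod_k\Big[1+\frac{2e^{-\beta E_k}(1-\cos tE_k)}{(1-e^{-\beta E_k})^2}\Big]^{-1/2}\le e^{-c\theta^2}.\tag{B.3}
$$

To see the inequality, keep only the modes in a fixed ball on which $E$ is not constant. There $V^{-1}\sum(1-\cos tE_k)\ge ct^2$ for $|t|\le t_0$. For small $t$ this follows by Taylor expansion. For the remaining $t$, the sum converges uniformly to a positive integral.

By Dyson's expansion, $G_{V,m}$ is $G_{V,0}$ times the integral of a correlation of $m$ factors $F(\xi)\circ\zeta$ over a simplex of volume $1/m!$. We have

$$
F(\xi)=\frac{\sqrt V}{2\kappa^2}\int_0^{2\kappa}\sin\frac{y\xi}{\sqrt V}\,dy=\sum_{j\ge1}F_jV^{(1-j)/2}\xi^j,\qquad F_1=1,\quad|F_j|\le\frac{C^j}{j!}.
$$

The series may be inserted term by term. Indeed, $\xi$ and $\zeta$ are bounded relative to $\sum B_k^\dagger B_k+V$ and change it by at most two. This gives $\|\xi^j\zeta e^{-\tau H_*}\|\le C_{\tau,V}^{j+1}j!$ for $\tau>0$. At distinct times the correlation is therefore real analytic in $y_1,\dots,y_m$. By (B.2), its Taylor series converges on $[0,2\kappa]^m$ when $m\le c\sqrt V$.

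Using (B.2) and $q!=\int_0^\infty y^qe^{-y}dy$, the correlation is bounded by

$$
Ce^{C|\theta|}\int_0^\infty e^{-y}\Big[y\sqrt V\big(e^{Cy/\sqrt V}-1\big)\Big]^mdy\le C^{m+1}(2m)!\,e^{C|\theta|}\qquad(m\le c\sqrt V).
$$

Dividing by $m!$ and using (B.3) proves (16).

**The limit of the coefficients.** Fix $m$ and $\theta$. The same estimates show that the terms with some $j>1$ vanish in the TL, as do the cumulants of order at least three. Put

$$
\sigma_0^2=\int n(1+n)E^2,\qquad\mathbf m=\int n(1+n)E\,\nabla E .
$$

Expanding $\ln\operatorname{Tr}e^{-\gamma H_*}$ to second order gives $G_{V,0}\to e^{-\sigma_0^2\theta^2/2}$.

In the vector $(W,\mathcal N)$, the coefficient of $B_k^\dagger B_k$ tends to $\nabla E$, and that of $\frac12(B_k^\dagger B_{-k}^\dagger+\text{h.c.})$ tends to $\mathbf p$. Hence $(\zeta,\xi)$ has limiting mean $-i\theta\mathbf m$. Its limiting covariance at time separation $\tau\in[0,\beta]$ is

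$$
\int\Big[n(1+n)\nabla E\,\nabla E^T+\tfrac12(1+n)^2\big(e^{-2E\tau}+e^{-2E(\beta-\tau)}\big)\mathbf p\mathbf p^T\Big].
$$

Integration against $e^{i\omega\tau}$ over $[0,\beta]$ gives the matrices (8). So this is the trace-class covariance of a real Gaussian process on the circle.

Let $X$ be that process shifted by $-i\theta\mathbf m$, and put $g=w/\beta$ and $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. The limits of the $G_{V,m}$ are the Taylor coefficients of

$$
e^{-\sigma_0^2\theta^2/2}\,\mathbb E\,e^{g\int_0^\beta X_1X_2\,d\tau}
=\prod_\omega\det[1-gJ\chi(\omega)]^{-1/2}\exp\Big\{-\frac{\theta^2}2\Big[\sigma_0^2+w\,\mathbf m^TJ\big(1-g\chi(0)J\big)^{-1}\mathbf m\Big]\Big\}.
$$

The eigenvalues of $J\chi$ are $\chi_{12}\pm\sqrt{\chi_{11}\chi_{22}}$. By (9), the right side is analytic near $0\le w\le\beta$. At $w=\beta$ the product is $D$, and the bracket in the exponent is $\sigma_0^2+\beta\,\mathbf m^T(J-\chi(0))^{-1}\mathbf m$.

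At the stationary point,

$$
\partial_\beta^2(\beta\Phi)=-\sigma_0^2,\qquad\partial_\beta\nabla(\beta\Phi)=-\beta\mathbf m,\qquad\operatorname{Hess}(\beta\Phi)=\beta(J-\chi(0)).
$$

Implicit differentiation shows that the bracket equals $-(\beta f)''=\sigma^2$, as required.

## Appendix C. Proof of the window bound

Up to the bounded term $R$, we have $M=H_*-\phi(\xi)\circ\zeta$, where $\phi(\xi)$ is $\xi$ or $gF(\xi)$. The function $\phi$ is Lipschitz, uniformly in $V$ and $\kappa$, and $\phi(l)=rl$ with $r\in[-\varepsilon,1+\varepsilon]$. By the Gibbs principle, (12) is equivalent to

$$
I_M(\Gamma)\ge c\min(l^2,|l|\sqrt V)-C
$$

for all states $\Gamma$ supported in window $l$.

Apply the Gibbs principle to the bilinear operator $H_*-t_1\zeta-t_2\xi$, and expand its free energy to second order. Write $\chi=\chi(0)$. For each $\varepsilon_0>0$ there is a $\delta_0>0$ such that

$$
\beta^{-1}I_*-t_1\langle\zeta\rangle\ge t_2l-|t_2|-\tfrac12\chi[t_1,t_2]-\varepsilon_0(t_1^2+t_2^2)\qquad(|t_i|\le\delta_0\sqrt V).\tag{C.1}
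$$

**Near windows, $|l|\le\delta\sqrt V$.** By (9),

$$
\Theta(r)=\max_\tau\Big(\tau-\tfrac12\chi[r,\tau]\Big)=\frac{(1-r\chi_{12})^2-r^2\chi_{11}\chi_{22}}{2\chi_{22}}
$$

is positive on $[0,1]$. Fix $\varepsilon\le1/3$ so that it is positive on $[-3\varepsilon,1+3\varepsilon]$. This interval contains $r'=r/(1-\varepsilon)$. By (21),

$$
\big|\langle(\phi(\xi)-\phi(l))\circ\zeta\rangle\big|\le C\langle\zeta^2\rangle^{1/2}\le\varepsilon\beta^{-1}I_*+C .
$$

Hence

$$
\beta^{-1}I_M\ge(1-\varepsilon)\big[\beta^{-1}I_*-r'l\langle\zeta\rangle\big]-C .
$$

Use (C.1) with $t_1=r'l$ and $t_2=\tau l$, where $\tau$ attains $\Theta(r')$. Choosing $\varepsilon_0$ and then $\delta$ small, independently of $\kappa$, gives $I_M\ge cl^2-C$.

**Far windows, $M=H_*+gU$.** Here $|l|>\delta\sqrt V$ and $|\phi|\le2\sqrt V/\kappa$. By (4), replacing $\phi(\xi)$ with $\phi(l)$ costs at most $C(\sqrt V+|l|)$. In (C.1) take $t_1=\phi(l)$ and $t_2=2\sqrt V\kappa^{-1}\operatorname{sgn}l$. The right side is at least

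$$
\frac{2\sqrt V}\kappa(|l|-1)-\frac{CV}{\kappa^2},
$$

with $C$ independent of $\kappa$. For a sufficiently large fixed $\kappa$, this exceeds $|l|\sqrt V/\kappa$. Thus $I_M\ge c|l|\sqrt V$.

**Far windows, $M=H$.** Fix $x'\in[0,\rho]$ and $\mu'>0$. On the subspace $|\widetilde N_{in}/V-x'|\le\delta'$, equations (4) and (5) give

$$
H\ge Q(x',\mu')-\mu'(N-Vx')-C_{\mu'}(\delta'V+1).
$$

The partition function of this compression is therefore at most

$$
\exp\big\{-\beta V[\Phi(x',\mu')-C_{\mu'}\delta'-o(1)]\big\}.\tag{C.2}
$$

If $|x'-x|\ge\delta/2$, uniqueness of the minimizer lets us choose $\mu'$ and $\delta'$ with $\Phi(x',\mu')-C_{\mu'}\delta'>f$. A finite covering of these $x'$ gives the bound $Z_*e^{-cV}$ for every far window. Since $|l|\le C\sqrt V$, this completes the proof of (12).

**Absence of the condensate for $\beta<\beta_c$.** The bound (C.2) holds at every temperature. Compressing $H$ to $\widetilde N_{in}=0$ gives an ideal gas without its zero mode, whose free energy density is $\mathcal F(0)$. Hence $\operatorname{Tr}e^{-\beta H}\ge e^{-\beta V\mathcal F(0)-o(V)}$.

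For $\beta<\beta_c$, zero is the only minimizer of $\mathcal F$. For each $\delta>0$, (C.2) and localization then give a $c>0$ with

$$
\operatorname{Tr}\exp\big[-\beta H+cV\,\mathbf 1(\widetilde N_{in}\ge\delta V)\big]\le e^{o(V)}\operatorname{Tr}e^{-\beta H}.
$$

By the Gibbs principle, the canonical probability of $\widetilde N_{in}\ge\delta V$ tends to zero. The $k=0$ condensate is therefore present for $\beta>\beta_c$ and absent for $\beta<\beta_c$.
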